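\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\fK}{\mathbb{K}}
\newcommand{\Og}{\Omega}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\supp}{\operatorname{supp}}

\title[Closed-form inversion of the spherical Radon transform]{The Spherical Radon Transform Has No Closed-form Inverse for a General Observation Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mR$ be the spherical Radon transform with centers on a closed convex hypersurface $\mS\subset\rN^n$. We call a reconstruction formula closed-form if its kernel is a holonomic distribution. We prove that if $n\ge3$ and $\mS$ is a generic algebraic surface of degree at least three, then no closed-form formula inverts $\mR$, even modulo smooth functions and in a single direction. We also prove that on every smooth closed convex algebraic surface, including the sphere, no closed-form formula recovers without distortion a singularity that is observed from one side only.
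\end{abstract}

\maketitle

\section{Introduction}

Let $\mS\subset\rN^n$ be the smooth boundary of a bounded convex domain $\Og$. The spherical Radon transform of $f\in C_0^\infty(\Og)$ is
$$\mR(f)(z,r)=\int_{|y-z|=r}f(y)\,d\sigma(y),\qquad (z,r)\in\mS\times\rN_+ .$$
It models the data of thermo- and photoacoustic tomography, where $f$ is the image and the detectors lie on the \textbf{observation surface} $\mS$ (see \cite{KK}).

Closed-form inversion formulas are known for spheres \cite{FPR,XW,FHR,Kun}, for ellipsoids \cite{Nat,Pal,Halt}, for some unbounded quadrics \cite{HP}, and for certain algebraic sets with several nested ovals \cite{Pal2}. Nguyen \cite{Ng} studied one of them, the universal back-projection formula, on an arbitrary convex surface. He showed that it defines a pseudo-differential operator with principal symbol $1$. With partial data, he showed that the full symbol is $1$ in the directions observed from both sides if $\mS$ is an ellipsoid, and in all visible directions if $\mS$ is a hyperplane.

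It is an open question, recorded in \cite{Ng}, whether a general surface admits a closed-form inversion formula. Haltmeier \cite{Halt} expected a negative answer. Agranovsky and Kunyansky \cite{AK} proved that the universal back-projection formula is exact only for ellipsoids. Their result concerns that one formula. The data are redundant, so $\mR$ has infinitely many left inverses, and to answer the question one has to exclude all of them.

One also has to say what a closed form is. We take it to mean that the kernel is \emph{holonomic}, that is, satisfies a maximally overdetermined linear system with polynomial coefficients \cite{Ber,Zei}. This class contains algebraic functions, exponentials, logarithms, Bessel and hypergeometric functions, as well as delta functions and principal values on algebraic sets. It is stable under sums, products, algebraic substitutions, differentiation, Fourier transforms and integration with respect to parameters, under the usual conditions for these operations to be defined. It contains the kernels of all the formulas cited above. It is not stable under division or infinite summation.

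This article has two goals:
\begin{itemize}
\item[1)] To show that a general surface has no closed-form inversion formula. We prove this for $n\ge3$ and all convex algebraic surfaces of degree at least three whose coefficients are algebraically independent. These surfaces are dense among the positively curved ones. The formula may contain any finite number of integrations and may depend arbitrarily on $\mS$ and on the reconstruction point.
\item[2)] To show that the two-sided condition in \cite{Ng} cannot be removed by choosing a better formula. This holds for $n\ge2$ and every smooth closed convex algebraic surface.
\end{itemize}
In both cases we exclude even a formula that is correct modulo smooth functions in one direction. We do not treat the first problem for $n=2$ or for special coefficients.

The obstruction comes from the complex tangent lines of $\mS$. Near such a line the problem is modeled on the Airy equation, whose Riccati equation has no algebraic solution. This forces the kernel of a formula to be singular on more and more reflected complex wave fronts, whereas a holonomic kernel has only finitely many. We use the decoupling of boundary values of Taylor \cite{Tay} and a formal version of the glancing normal form of Melrose \cite{Mel} and Melrose--Taylor \cite{MT}. Complex billiards appear in \cite{Glu}. The use of complex continuation to rule out an explicit formula is familiar from Newton's lemma on ovals \cite{Vas}.

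The article is organized as follows. In Section \ref{S:Full} we state the main theorem and deduce it from a local result, Lemma \ref{L:Key}. In Section \ref{S:Partial} we treat partial data. In Section \ref{S:Glancing} we prove Lemma \ref{L:Key}.

\subsection{Notations and background knowledge}
Throughout, $P$ is a real polynomial of degree $d\ge2$, irreducible over $\cN$. The surface $\mS=\partial\Og$ is a connected component of its real zero set, $\nabla P\neq0$ on $\mS$, and $\Og$ is bounded and convex. Then $\mS$ is Zariski dense in the complex zero set $\mS_\cN$. The dot product is extended bilinearly to $\cN^n$. For $x\in\Og$ and $\xi\in\rN^n\setminus0$, the line $x+\rN\xi$ meets $\mS$ at two points $z_\pm(x,\xi)$.

\subsubsection*{Formulas} A \emph{formula} for $f(x)$ is a functional
\begin{equation}\label{E:Formula}
f\longmapsto\int_\mS\int_0^\infty k(z,r^2)\,\mR(f)(z,r)\,dr\,d\sigma(z)=\int v_0(y)f(y)\,dy,
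\end{equation}
where $k=k(z,s)$ is a distribution on $\mS\times\rN_+$. Here and below,
$$v_i(y)=\int_\mS(\partial_s^ik)(z,|y-z|^2)\,d\sigma(z),\qquad y\in\Og .$$
The formula is \emph{exact at} $(x,\xi)$ if $(x,\xi)\notin\wf(v_0-\delta_x)$. An inversion formula is exact at $(x,\xi)$ for every $\xi$.

A finitely generated module $Q$ over the Weyl algebra in $m$ variables is \emph{holonomic} if its characteristic variety $\Char Q$ has dimension at most $m$. This variety is then conic and Lagrangian. Holonomicity is preserved by submodules, quotients, finite sums, inverse images under polynomial maps, and the integration $N\mapsto N/\sum\partial_{z_j}N$ over some of the variables \cite{Ber,Bj}.

We say that \eqref{E:Formula} is \emph{closed-form along} $(x,\xi)$ if the germs of the distribution $k\,d\sigma$ on $\rN^n\times\rN$ at the two points $(z_\pm,|x-z_\pm|^2)$ generate holonomic modules. Nothing is required of $k$ elsewhere, so smooth cut-offs are allowed there.

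\subsubsection*{Generic points} Let $\fK\subset\cN$ be a countable field. The \emph{locus} over $\fK$ of a point, with coordinates in any extension field, is the smallest $\fK$-variety that contains it. The point is \emph{generic} in its locus. Every locus has complex generic points, and any two of them are related by an automorphism of $\cN$ over $\fK$.

We denote by $\fF$ the field generated by the coefficients of $P$. We call $x\in\Og$ \emph{generic} if its coordinates are algebraically independent over $\fF$. Almost every $x$ is generic.

\subsubsection*{Symbols} Let $B$ be a ring obtained from $\fK[y,\xi]$ by localizations, \'etale extensions, or passage to convergent or formal power series at a complex point. We denote by $W^0(B)$ the ring $B[[\hbar]]$ with the product
$$a\circ b=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\,\partial_y^\alpha b,$$
and put $W(B)=W^0(B)[\hbar^{-1}]$. Thus $\xi$ stands for $\hbar\partial_y$. We use the following standard facts (see \cite{KS}). These rings are Noetherian. If $B\to B'$ is flat, or faithfully flat, then so is $W^0(B)\to W^0(B')$. Formal symplectic changes of coordinates lift to $W^0$, and the lifts extend to localizations and \'etale extensions.

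\section{Convex hypersurface $\mS$}\label{S:Full}

\begin{theorem}\label{T:Main}
Let $n\ge3$ and $d\ge3$. Assume that the coefficients of all monomials of degree at most $d$ in $P$ are algebraically independent over $\mathbb Q$. Let $x\in\Og$ be generic and $\xi\in\rN^n\setminus0$. Then no formula is both closed-form along $(x,\xi)$ and exact at $(x,\xi)$. In particular, $\mR$ has no closed-form inversion formula.
\end{theorem}

\begin{coro}
For $n\ge3$, every smooth closed hypersurface with positive principal curvatures is a $C^\infty$ limit of convex algebraic hypersurfaces that admit no closed-form inversion formula.
\end{coro}

\begin{proof}
Approximate a defining function in $C^m$, near the surface, by a polynomial of degree at least three. Perturb its coefficients to make them algebraically independent. The new polynomial is irreducible, and for $m\ge2$ the nearby component of its zero set is convex. Now apply Theorem \ref{T:Main}.
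\end{proof}

The next two subsections do not use the assumptions of Theorem \ref{T:Main} on $n$ and $P$. In them, $x$ is generic, and \eqref{E:Formula} is closed-form along $(x,\xi^0)$ and exact at $(x,\xi^0)$.

\subsection{The components of a formula}
Let $D$ be the Weyl algebra in $y$.

\begin{lemma}\label{L:Hol}
There is a holonomic $D$-module $Q$, with generators denoted by $v_0,\dots,v_{d-1}$, such that
\begin{equation}\label{E:Delta}
(y_j-x_j)v_0=0,\qquad j=1,\dots,n,
\end{equation}
and all relations between the generators hold for the distributions $v_i$, microlocally at $(x,\xi)$, for all real $\xi$ near $\xi^0$.
\end{lemma}

\begin{proof}
Let $Q$ be generated by the $v_i$ in the module of germs at $x$ modulo those whose wave front set misses $(x,\xi^0)$. Then \eqref{E:Delta} holds. The relations are finitely generated, so they persist for nearby $\xi$.

The distribution $\partial_s^ik\,d\sigma$ pulls back under the submersion $(z,y)\mapsto(z,|y-z|^2)$. The germs of these pull-backs at $(z_+,x)$, for $i<d$, generate a holonomic module $N$. On the wave front set of any $u\in N$ we have $z\in\mS$, and the covector dual to $y$ is a multiple of $y-z$.

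Take $\chi$ with small support, equal to $1$ near $z_+$. The class of $\int\chi(z)u\,dz$ at $(x,\xi^0)$ does not depend on $\chi$, and it vanishes for $u\in\sum\partial_{z_j}N$. So these classes form a holonomic $D$-module. The same holds at $z_-$, and $Q$ is contained in the sum of the two modules.
\end{proof}

Fix a countable algebraically closed field $\fK\subset\cN$ that contains $\fF$ and $x$, and over which $Q$ and its generators are defined. Let $Q^0\subset Q[\hbar]$ be generated by the $v_i$ under $y$, $\xi=\hbar\partial_y$ and $\hbar$. Then $Q^0/\hbar Q^0$ has support $\Char Q$. We write $Q(B)=W(B)\otimes Q^0$.

Let $\tau$ be a central variable, and let $\widetilde P(z,\tau)=\tau^dP(z/\tau)$. The elements $\tau y_j-\xi_j/2$ commute with each other, so we can define
$$L(\tau)=\widetilde P(\tau y-\xi/2,\tau),\qquad\text{with symbol}\qquad\ell=\tau^dP\Big(y-\frac{\xi}{2\tau}\Big).$$
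The leading coefficient in $\tau$ is $P(y)$. Let $\rho=(y,\xi)$ with $P(y)\ne0$ and $\xi\ne0$. The points of $\mS_\cN$ on the line $y+\cN\xi$ will be called the \emph{roots} of $\rho$. A root $z$ corresponds to a nonzero zero $\tau_z$ of $\ell$ by $\xi=2\tau_z(y-z)$.

If $P(y)$ is invertible in $B$, put
$$E=W^0(B)[\tau]\big/W^0(B)[\tau]\,L,\qquad\beta:E\to Q(B),\quad\beta(\tau^i)=\hbar^iv_i\quad(0\le i<d).$$
Here $E$ is a free left $W^0(B)$-module of rank $d$, and $\beta$ is linear. Multiplication by $\tau$ is an endomorphism of $E$.

A factorization of $\ell$ into coprime factors in $B[\tau]$ splits $E/\hbar E$. This splitting lifts uniquely to a $\tau$-invariant splitting of $E$. Indeed, the commutator with $\tau$ is invertible on the off-diagonal blocks modulo $\hbar$, so these blocks can be removed order by order.

In particular, a simple root $z$ gives $E=E_z\oplus E_z'$, with $E_z$ of rank one. The component $e_z$ of $1$ generates $E_z$, and
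\begin{equation}\label{E:Eigen}
(\tau-\mu_z)e_z=0\ \text{ in }E,\qquad\mu_z=\tau_z+O(\hbar).
\end{equation}
We put
$$U_z=W(B)\,\beta(e_z)\subset Q(B).$$
If there are $d$ distinct roots, then
\begin{equation}\label{E:Sum}
\sum_z\beta(e_z)=v_0.
\end{equation}

The triples $(\rho,z,z')$, with $z\neq z'$ simple roots of $\rho$, form a $\fK$-scheme that is \'etale over the phase space. At a given triple, we take for $B$ the local ring of this scheme at the generic point of the locus of the triple. By faithful flatness, we may also take any flat local extension of it of the kind described above. Thus \emph{an inclusion $U_z\subset U_{z'}$ depends only on the locus of $(\rho,z,z')$ over $\fK$}.

We now relate these objects to the actual distributions. Fix a real $\xi$ near $\xi^0$ with coordinates algebraically independent over $\fK$. Then $(x,\xi)$ has $d$ distinct roots.

Consider the families of distributions near $x$ that are tempered in a parameter $h\to0^+$. Filter them by the conditions $\|\psi(y,hD_y)u\|_{L^2}=O(h^m)$ for some cut-off $\psi$ with $\psi(x,\xi)\ne0$. Let $\mC$ be the separated completion. If $B$ is the ring of analytic germs at $(x,\xi)$, then $W(B)$ acts on $\mC$, with $\hbar=-ih$, by the semiclassical calculus \cite{Zw}. Lemma \ref{L:Hol} gives a homomorphism $Q(B)\to\mC$. It sends $v_0$ to $\delta_x$, which is not zero in $\mC$.

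\begin{lemma}\label{L:Real}
Let $z$ be a root of $(x,\xi)$. The image of $\beta(e_z)$ in $\mC$ is zero, unless $z\in\mS$ and $(z,|x-z|^2)\in\supp k$.
\end{lemma}

\begin{proof}
As in Lemma \ref{L:Hol}, only the germs of $k$ at the points $(z_\pm,|x-z_\pm|^2)$ contribute. So we may assume that $k$ is supported very near $(z',|x-z'|^2)$, where $z'\ne z$ is a real root. Write $k=\int e^{i\lambda s}k_\lambda\,d\lambda$, and put
$$G_\lambda(y)=\int_\mS e^{i\lambda|y-w|^2}k_\lambda(w)\,d\sigma(w).$$
Then $\hbar^iv_i=\int(h\lambda)^iG_\lambda\,d\lambda$. Also $L(h\lambda)G_\lambda=0$, because $h\lambda y-hD_y/2$ acts on the exponential as multiplication by $h\lambda w$.

Regard $e_z$ as a polynomial in $\tau$ of degree less than $d$. The image of $\beta(e_z)$ is $\int e_z(h\lambda)G_\lambda\,d\lambda$. Fix a small $\varepsilon>0$. If $|h\lambda-\tau_{z'}|\ge\varepsilon$, then $2h\lambda(y-w)$ stays away from $\xi$. By non-stationary phase, $G_\lambda=O((h^{-1}+|\lambda|)^{-\infty})$ microlocally near $(x,\xi)$. If $|h\lambda-\tau_{z'}|\le\varepsilon$, then $h\lambda-\mu_z$ is elliptic there. By \eqref{E:Eigen}, $e_z(h\lambda)G_\lambda=O(h^\infty)$ microlocally, uniformly in $\lambda$. Integration in $\lambda$ finishes the proof.
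\end{proof}

\subsection{Reflections and tangent lines}
Let $z$ be a root of $\rho=(y,\xi)$ with $\nabla P(z)\cdot\nabla P(z)\ne0$. The \emph{reflection} of $\rho$ at $z$ is obtained by reflecting the point $y$ and the vector $\xi$ in the tangent hyperplane to $\mS_\cN$ at $z$. The reflected point has the same root $z$ and the same $\tau_z$. Reflection preserves the form
$$\xi\cdot dy=\tau_z\,d\big((y-z)^2\big)+2\tau_z(y-z)\cdot dz,$$
so at a simple root it is a local symplectomorphism.

Introduce a variable $t$ conjugate to $\tau$. On $\{\ell=0\}$, the Hamilton flow of $\ell$ preserves $z$, $\tau$ and $t+(y-z)^2$, and moves $y$ with the constant velocity $-\tau^{d-1}\nabla P(z)/2$. So reflection exchanges the two points at which a bicharacteristic meets $\{t=0\}$. Along the flow,
\begin{equation}\label{E:Curv}
\ddot t=-\tfrac12\tau^{2d-2}\,\nabla P(z)\cdot\nabla P(z)\ne0 .
\end{equation}

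We call $\rho_*=(y_*,\xi_*)$ \emph{glancing} if $P(y_*)\ne0$ and $\rho_*$ has a root $z_*$ of multiplicity exactly two with $\nabla P(z_*)\cdot\nabla P(z_*)\ne0$. Let $A$ be the ring of formal power series at $\rho_*$. The corresponding factor of $\ell$ is
$$(\tau-a)^2-\Delta,\qquad a,\Delta\in A,\quad\Delta(\rho_*)=0 .$$
At the double root, $\ddot t$ is a nonzero multiple of the Poisson bracket $\{a,\Delta\}$. Hence \eqref{E:Curv} gives
\begin{equation}\label{E:Bracket}
\{a,\Delta\}(\rho_*)\ne0 .
\end{equation}

Let $\Lambda$ be a smooth formal Lagrangian germ at $\rho_*$, transversal to $\{\Delta=0\}$, and let $\rho^0$ be its generic point. Denote by $b_\pm$ the two roots near $z_*$. We define points $\rho^m$, $m\in\mathbb Z$, by the following rule: $\rho^{m+1}$ is the reflection of $\rho^m$ at $b_+(\rho^m)$, and this root is $b_-(\rho^{m+1})$. Each $\rho^m$, with its labelled roots, is a prime ideal of $A[\sqrt\Delta]$.

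\begin{lemma}\label{L:Key}
We have $\rho^m\notin\Lambda$ for $m\ne0$. Let $N$ be a finitely generated $W^0(A)$-module such that
$$\supp(N/\hbar N)\cap\{\Delta=0\}\subset\Lambda,$$
and let $\beta:E\to N$ be linear. Localize $N$ at $\rho^m$, invert $\hbar$, and let $U_\pm(m)$ be the submodules generated by $\beta(e_{b_\pm})$. If
$$U_-(m)\subset U_+(m)\ \text{ for all }m>0,\qquad U_+(m)\subset U_-(m)\ \text{ for all }m<0,$$
then $U_+(0)=U_-(0)$.
\end{lemma}

The proof is given in Section \ref{S:Glancing}. Here we verify the support condition.

Let $\mG$ be the Zariski closure of the set of $(y,\xi)$ whose line is tangent to $\mS_\cN$ at a smooth point. It is an irreducible hypersurface. A generic point of $\mG$ over $\fF$ is glancing, since the second fundamental form of $\mS$ is not identically zero. Near such a point, $\mG=\{\Delta=0\}$. We call $(\rho_*,\Lambda)$ a \emph{tangency} if
\begin{itemize}
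\item $\rho_*$ is a complex point, generic in $\mG$ over $\fF$, of transcendence degree $n-1$ over $\fK$;
\item $\Lambda$ is a smooth formal Lagrangian germ at $\rho_*$, transversal to $\mG$ and contained in an $n$-dimensional $\fK$-variety.
\end{itemize}

\begin{lemma}\label{L:Supp}
If $(\rho_*,\Lambda)$ is a tangency, then $\Char Q\cap\mG\subset\Lambda$ near $\rho_*$.
\end{lemma}

\begin{proof}
We first show that no component $Z$ of $\Char Q$ through $\rho_*$ lies in $\mG$. Suppose that one does. A generic point of $Z$ is then generic in $\mG$ over $\fF$. Write it as $(z+ce,\kappa e)$, where $e$ is tangent to $\mS_\cN$ at $z$ and $e\cdot e=1$.

Let $Y$ be the locus of $(z,e,c)$ over $\fK$. Since $Z$ is a conic Lagrangian, $\dim Y=n-1$ and the form $\xi\cdot dy=\kappa(dc+e\cdot dz)$ vanishes. Thus $Y$ is a Legendrian variety in the space of $1$-jets on $\mS_\cN$, and it solves the eikonal equation $e\cdot e=1$. By the method of characteristics, $Y$ is invariant under the flow that moves $(z,e)$ along a geodesic and decreases $c$ at unit speed. Moreover, $dc=-e\cdot dz$ shows that $c$ is algebraic over $\fK(z,e)$. So a polynomial
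$$a_m(z,e)c^m+\dots+a_0(z,e)$$
vanishes on $Y$, with $a_m\ne0$ at our generic point.

Almost every real unit tangent vector to $\mS$ is generic over $\fF$ and, by Poincar\'e's theorem, recurrent together with its opposite. After an automorphism of $\cN$ over $\fF$, we may assume that $(z,e)$ is such a vector. Along its orbit, $|c|\to\infty$, while $(z,e)$ keeps returning to a set on which $|a_m|$ is bounded below. This is a contradiction.

Now let $Z$ be a component of $\Char Q$ through $\rho_*$, or the closure of $\Lambda$ over $\fK$. Every component of $Z\cap\mG$ through $\rho_*$ has dimension at most $n-1$. It therefore equals the locus of $\rho_*$. This locus is smooth at $\rho_*$ and contains the $(n-1)$-dimensional germ $\Lambda\cap\mG$, so the two germs coincide.
\end{proof}

\subsection{Generic surfaces}
We now impose the assumptions of Theorem \ref{T:Main}. Call $\rho$ \emph{regular} if $P(y)\neq0$, there are $d$ distinct roots, and $\nabla P\cdot\nabla P\ne0$ at each of them.

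A \emph{path} of length $m$ is a sequence $\rho_0=(x,\xi),\rho_1,\dots,\rho_m$ with two properties. The coordinates of $\xi$ are algebraically independent over $\fK$. Each $\rho_j$, $j\ge1$, is the reflection of $\rho_{j-1}$ at a root $z_j$, and $z_{j+1}\ne z_j$. The root $z_m$ of $\rho_m$ is \emph{incoming}, and the others are \emph{outgoing}. For $m=0$, all roots are outgoing.

\begin{lemma}\label{L:Paths}
\begin{itemize}
\item[(a)] The endpoint $\rho_m=(y,\xi')$ of a path is regular, and $y\ne x$ if $m\ge1$.
\item[(b)] The locus of an endpoint has dimension $n$. Endpoints of paths of different lengths have different loci.
\item[(c)] Let $z\ne z'$ be outgoing roots of $\rho_m$. There is a tangency for which $(\rho^0,b_+,b_-)$ has the same locus as $(\rho_m,z,z')$, up to the order of the two roots.
\end{itemize}
\end{lemma}

\begin{proof}
The statements are invariant under automorphisms of $\cN$, acting also on $P$, $x$ and $\fK$. The entries of $(P,x,\xi)$ are algebraically independent over $\mathbb Q$. So, for a fixed $m$, we may assume that this triple is as close as we wish to any given complex triple $(P_0,x_0,\xi_0)$.

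Let $P_0$ be the product of $d$ affine functions defining generic real hyperplanes $H_1,\dots,H_d$. Let $g_j$ be the reflection in $H_j$. The $g_j$ generate the free product of $d$ groups of order two. Indeed, a relation between their linear parts is a polynomial condition on the normals. No such relation holds for the reflections in $d$ disjoint lines that bound a region of the hyperbolic plane, and $O(2,1)$ embeds in $O(n,\cN)$. This is where we use $n\ge3$.

For a word $J=(j_1,\dots,j_l)$ with $j_{i+1}\ne j_i$, put $g_J=g_{j_l}\cdots g_{j_1}$. Take $x_0$ and $\xi_0$ generic. The paths for $P_0$ end at the points $g_J(x_0,\xi_0)$. These are regular, and $g_Jx_0\ne x_0$ if $l\ge1$. Both properties persist for nearby triples and $l\le m$. This proves (a). It also labels the nearby paths by words, and their roots by $1,\dots,d$.

Consecutive points of a path are algebraic over each other, so the locus of an endpoint has dimension $n$. Suppose that endpoints of paths of lengths $m>m'$ have the same locus. After an automorphism over $\fK$ applied to one path, they coincide. Follow the first path, return along the second, and cancel repeated reflections. The result is a path of positive length ending over $x$, contrary to (a). This proves (b).

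For (c), let the path have the word $J$ of length $m$, and let $z,z'$ have the labels $i,j$, both different from $j_m$. The directions $\xi$ for which the line $g_J(x_0+\cN\xi)$ meets $H_i\cap H_j$, possibly at infinity, form a hyperplane $\Theta$. The other directions for which some point of the path is not regular also form finitely many hyperplanes. They come from lines parallel to some $H_{i'}$, or from the flats $g_{J'}^{-1}(H_{i'}\cap H_{j'})$, where $J'$ is an initial part of $J$.

We claim that $\Theta$ differs from all of them. Since $x_0$ is generic, it suffices to compare the flats. Suppose that
$$H_i\cap H_j=g(H_{i'}\cap H_{j'}),\qquad g=g_Jg_{J'}^{-1}.$$
Then the rotations $g_ig_j$ and $gg_{i'}g_{j'}g^{-1}$ commute. In the free product, this forces $\{i',j'\}=\{i,j\}$ and $g\in\langle g_i,g_j\rangle$. But $g$ is either trivial or a reduced word beginning with $g_{j_m}$. Hence $J'=J$, which proves the claim.

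Choose $\xi_1\in\Theta$ outside the other hyperplanes. Join $\xi_0$ to a small ball around $\xi_1$ by a curve that avoids all the hyperplanes. For $P$ near $P_0$, the composition $T_J$ of the $m$ reflections is a holomorphic local symplectomorphism near the points $(x,\xi)$, with $\xi$ on the curve or in the ball. On the ball, the discriminant of the pair of roots $\{i,j\}$ is holomorphic. For $(P_0,x_0)$ it vanishes at $\xi_1$, but not identically. By Hurwitz's theorem it also has zeros for $(P,x)$.

Choose a zero $\xi_*$ of transcendence degree $n-1$ over $\fK$, and put $\rho_*=T_J(x,\xi_*)$. Since $\mS_\cN$ is smooth, $\rho_*\in\mG$. The points $(x,\xi_*)$ and $\rho_*$ are algebraic over each other and have transcendence degree $2n-1$ over $\fF$. So $\rho_*$ is generic in $\mG$.

Near $(x,\xi_*)$, the hypersurface $T_J^{-1}(\mG)$ is the locus of $(x,\xi_*)$ over $\fF$. Its irreducible equation involves $\xi$, because $x$ is generic. Hence its gradient in $\xi$ is nonzero at the generic point $(x,\xi_*)$. Therefore $\Lambda=T_J(\{x\}\times\cN^n)$ is transversal to $\mG$, and $(\rho_*,\Lambda)$ is a tangency. The equality of loci follows by analytic continuation along the curve.
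\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Suppose that such a formula exists, and construct $Q$ as above. We prove the following statements for the endpoints of all paths of length $m$:
\begin{itemize}
\item[$(\mathrm A_m)$] $U_z=U_{z'}$ for any two outgoing roots $z,z'$.
\item[$(\mathrm B_m)$] If $m\ge1$, then $U_{z_m}\subset U_z$ for the incoming root $z_m$ and every outgoing root $z$.
\end{itemize}
The variety $\Char Q$ has finitely many components, each of dimension $n$. By Lemma \ref{L:Paths}(b), the endpoints of long paths lie outside it. There $Q(B)=0$, and both statements are trivial. We use descending induction on $m$.

Assume $(\mathrm B_{m'})$ for all $m'>m$. Given outgoing roots $z\ne z'$ of $\rho_m$, take the tangency of Lemma \ref{L:Paths}(c). The point $\rho^j$ is the endpoint of a path of length $m+|j|$. For $j>0$ its root $b_-$ is incoming and $b_+$ is outgoing. For $j<0$ the roles are reversed. By the induction hypothesis and Lemma \ref{L:Supp}, we can apply Lemma \ref{L:Key} to $N=W^0(A)\otimes Q^0$. It gives $U_z=U_{z'}$, which is $(\mathrm A_m)$.

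If $m\ge1$, some $y_j-x_j$ is invertible at $\rho_m$, by Lemma \ref{L:Paths}(a). So $v_0=0$ there, by \eqref{E:Delta}. By \eqref{E:Sum}, $U_{z_m}$ lies in the sum of the outgoing modules. Together with $(\mathrm A_m)$, this gives $(\mathrm B_m)$.

We arrive at $(\mathrm A_0)$: at the real point $(x,\xi)$ of Lemma \ref{L:Real}, all $d$ modules $U_z$ coincide. Only two of the roots lie on $\mS$, and $d\ge3$. By Lemma \ref{L:Real}, one of the modules has zero image in $\mC$, and hence all of them do. By \eqref{E:Sum}, the image of $v_0$ is zero. This is a contradiction, since that image is $\delta_x$.
\end{proof}

\section{Partial data problem}\label{S:Partial}

Suppose that the data are known only on a closed subset of $\mS\times\rN_+$, because the aperture or the measurement time is limited. A formula must then have its kernel supported in the corresponding set. A singularity at $(x,\xi)$ is visible as soon as one of the spheres through $x$ centered at $z_\pm(x,\xi)$ is measured. On a hyperplane, one such sphere suffices for an undistorted closed-form reconstruction \cite{Ng}. On a closed surface it does not.

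\begin{theorem}\label{T:Partial}
Let $n\ge2$ and $d\ge2$, with no assumption on the coefficients of $P$. Let $x\in\Og$ be generic. If a formula is closed-form along $(x,\xi)$ and exact at $(x,\xi)$, then both points $(z_\pm,|x-z_\pm|^2)$ belong to $\supp k$.
\end{theorem}

\begin{proof}
Suppose that one of them does not, and let $z$ be the other intersection point. This situation persists for nearby $\xi$, so we may take $\xi$ as in Lemma \ref{L:Real}. By that lemma, $\beta(E_z')$ has zero image in $\mC$. So the image of $\beta(e_z)$ is $\delta_x$, and
\begin{equation}\label{E:Not}
\beta(e_z)\notin W(B)\beta(E_z')+\sum_jW(B)(y_j-x_j)\beta(e_z).
\end{equation}
This property depends only on the locus of $((x,\xi),z)$. The pairs of this form are parametrized by $(z,\tau_z)\in\mS_\cN\times\cN^*$, which is irreducible. Hence \eqref{E:Not} holds for every root of every generic point of $\Lambda=\{x\}\times\cN^n$.

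The tangent lines of $\mS_\cN$ fill a Zariski dense subset of $\cN^n$. Since $x$ is generic, there is a point $\rho_*=(x,\xi_*)\in\mG$ of transcendence degree $n-1$ over $\fK$. It is generic in $\mG$ over $\fF$. As in the last paragraph of the proof of Lemma \ref{L:Paths}, the germ of $\Lambda$ is transversal to $\mG$. Thus $(\rho_*,\Lambda)$ is a tangency.

The element $e=e_{b_+}+e_{b_-}$ is the component of $1$ for the quadratic factor of $\ell$, so it is defined over $A$. Let $N$ be the quotient of $W^0(A)\otimes Q^0$ by the submodule generated by the elements $(y_j-x_j)\beta(e)$. By Lemma \ref{L:Supp}, it satisfies the support condition of Lemma \ref{L:Key}.

For $m\ne0$ we have $\rho^m\notin\Lambda$, so some $y_j-x_j$ is invertible at $\rho^m$. There $\beta(e)=0$ in $N$, and $U_+(m)=U_-(m)$. Lemma \ref{L:Key} gives $U_+(0)=U_-(0)$ in $N$. That is, at $\rho^0$,
$$\beta(e_{b_+})\in W(B)\beta(e_{b_-})+\sum_jW(B)(y_j-x_j)\beta(e_{b_+}+e_{b_-}).$$
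Since $e_{b_-}\in E'_{b_+}$, this contradicts \eqref{E:Not}.
\end{proof}

For an ellipsoid, the universal back-projection formula is exact microlocally in the directions observed from both sides \cite{Ng}. By Theorem \ref{T:Partial}, at almost every point no closed-form formula does better.

\section{Glancing points}\label{S:Glancing}

We now prove Lemma \ref{L:Key}. Write $W^0=W^0(A)$. Let $E_2$ be the summand of $E$ that corresponds to the double root. It is free of rank two, and
$$E_2=W^0[\tau]/W^0[\tau]L_2,$$
where $L_2$ is monic and quadratic in $\tau$, with symbol $(\tau-a)^2-\Delta$.

Let $\mA$ be the algebra of formal symbols in $(y,\xi,t,\tau)$ at the point $(\rho_*,0,\tau_{z_*})$, with $[\tau,t]=\hbar$. By Weierstrass division,
\begin{equation}\label{E:Bimod}
E_2=\mA/(t\mA+\mA L_2).
\end{equation}
The normalizer of the right ideal $t\mA$ is $W^0+t\mA$, and it acts on the left through $W^0$. The normalizer $\mN$ of the left ideal $\mA L_2$ acts on the right, by $W^0$-linear maps.

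\subsection{Normal form}
The following lemma is a formal version of the results in \cite{Mel,MT}.

\begin{lemma}\label{L:Normal}
There are formal Darboux coordinates $(t_1,\tau_1,p,\eta,q,\theta)$ of $\mA$, with $q$ and $\theta$ having $n-1$ components and
$$[\tau_1,t_1]=[\eta,p]=[\theta_j,q_j]=\hbar,$$
such that $t_1\mA=t\mA$ and $\mA L_2=\mA L_0$, where
$$L_0=\zeta^2-p,\qquad\zeta=\tau_1-\eta .$$
\end{lemma}

\begin{proof}
Give $\eta,\tau_1$ the weight $1$, give $q,\theta$ the weight $3/2$, give $p,t_1$ the weight $2$, and give $\hbar$ the weight $3$. By \eqref{E:Bracket}, we can take $\Delta$ as a Darboux coordinate $p$, and then $\partial_\eta a\ne0$. Start with $t_1=t$ and $\tau_1=\tau-\tau_{z_*}$. After rescaling the coordinates and $L_2$, we have $L_2=L_0+$ terms of weight greater than $2$.

We claim that every commutative polynomial $H$ can be written as
\begin{equation}\label{E:Homol}
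H=\{G,L_0\}+cL_0,\qquad G=G_1(p,\eta,q,\theta)+t_1G',
\end{equation}
with polynomials $G_1,G',c$. Put $p_1=p+t_1$. The functions $\zeta,\tau_1,p_1,q,\theta$ are coordinates on $\{L_0=0\}$, and in them $\{\,\cdot\,,L_0\}=\pm\partial_\zeta$. So we can solve $\{G,L_0\}=H$ there, and we may add to $G$ any $G_2(\tau_1,p_1,q,\theta)$.

On $\{L_0=t_1=0\}$ we have $p_1=p=\zeta^2$ and $\tau_1=\eta+\zeta$. We need $G$ to be even in $\zeta$ on this set, for fixed $\eta,q,\theta$. This can be arranged, because the operator
$$G_2\longmapsto\frac{G_2(\eta+\zeta,p)-G_2(\eta-\zeta,p)}{2\zeta}=\Big(1+\frac p6\,\partial_\eta^2+\cdots\Big)\partial_\eta G_2(\eta,p)$$
is surjective on polynomials. Then $G-G_1$ lies in the ideal $(t_1,L_0)$ for some $G_1$. We drop the multiple of $L_0$ and obtain \eqref{E:Homol}.

Now let $H\in\mA$ be homogeneous of weight $m>2$. Applying \eqref{E:Homol} to successive powers of $\hbar$, we get $H=\hbar^{-1}[G,L_0]+cL_0$. Here $G$ normalizes $t_1\mA$ and has weight $m+1$, and $c$ has weight $m-2$. The automorphism $\exp(-\hbar^{-1}\operatorname{ad}G)$ preserves $t_1\mA$. Followed by left multiplication by $1-c$, it removes an error $H$ and creates only errors of higher weight. The successive corrections converge in $\mA$.
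\end{proof}

The elements $p,\eta,q,\theta$ normalize $t\mA$, so they give Darboux coordinates of $W^0$. Modulo $\hbar$, $E_2$ is the ring of functions on $\{t_1=0,\ \zeta^2=p\}$. Thus $\{\Delta=0\}=\{p=0\}$, and the roots $b_\pm$ correspond to $\zeta=\pm\sqrt p$.

Reflection is a nontrivial involution of this set. It preserves the first integrals $\tau_1,p_1,q,\theta$ of the bicharacteristic flow. Hence it is the map
$$(\zeta,\eta)\longmapsto(-\zeta,\eta+2\zeta),\qquad q\text{ and }\theta\text{ fixed}.$$

Since $\Lambda$ is Lagrangian and transversal to $\{p=0\}$, its intersection with $\{p=0\}$ projects to a smooth Lagrangian germ in $(q,\theta)$. After a linear symplectic change of $(q,\theta)$, we can therefore write $\Lambda$ as $\eta=\eta_0(p,q)$, $\theta=\theta_0(p,q)$. The point $\rho^m$ is then given by
\begin{equation}\label{E:Sheets}
\eta=\eta_0+2m\sqrt p,\qquad\theta=\theta_0 .
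\end{equation}
In particular, $\rho^m\notin\Lambda$ for $m\neq0$.

\subsection{A pencil of constant rank}
Let $O=\cN[[p,q,\hbar]]$, a commutative subring of $W^0$, and let $K$ be its field of fractions. By assumption, the support of $N/\hbar N$ meets $\{p=q=0\}$ only at $\rho_*$. Hence $N$ is a finitely generated $O$-module.

The elements $p_1,\tau_1,q,\theta$ commute with $L_0$. They generate a formal symbol algebra $\mA_1\subset\mN$, with $[\tau_1,p_1]=\hbar$. Through \eqref{E:Bimod}, $\mA_1$ acts on the left on $\operatorname{Hom}_{W^0}(E_2,N)$. Let $M$ be the submodule generated by $\beta|_{E_2}$.

Evaluation on the basis $1,\zeta$ of $E_2$ gives two maps $\alpha_0,\alpha_1:M\to N$. Since $p_1-p=t_1$ and $[\zeta,p_1]=0$, they are $O$-linear if $p$ acts on $M$ as $p_1$. They embed $M$ in $N\oplus N$, so $M$ is finite over $O$. From $\tau_1=\eta+\zeta$ and $\zeta^2=p$ in $E_2$, we get
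\begin{equation}\label{E:Airy}
\alpha_0\tau_1=\eta\alpha_0+\alpha_1,\qquad\alpha_1\tau_1=\eta\alpha_1+p\,\alpha_0 .
\end{equation}

\begin{lemma}\label{L:Rank}
The map $\alpha_1+u\alpha_0:K'\otimes_OM\to K'\otimes_ON$ has the same rank for every $u$ in every extension field $K'$ of $K$.
\end{lemma}

\begin{proof}
The operators $\tau_1$ and $\eta$ are connections on $K\otimes M$ and $K\otimes N$ for the derivation $\hbar\partial_p$. Choose bases, with connection matrices $\Gamma_M$ and $\Gamma_N$. Let $u$ be an indeterminate, and put
$$F=\alpha_1+u\alpha_0,\qquad X=\hbar\partial_p+(p-u^2)\partial_u .$$
By \eqref{E:Airy},
$$XF=F\Gamma_M-\Gamma_NF-uF .$$
So the ideal of $K[u]$ generated by the minors of $F$ of a given size is stable under $X$. Take the size equal to the generic rank, and let $\varphi\in O[u]$ generate this ideal. We have to show that the degree $m$ of $\varphi$ in $u$ is zero.

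Since $\varphi$ divides $X\varphi$, we have $X\varphi=(-mu+c)\varphi$ with $c\in K$. Give $u$ the weight $1$, so that $X$ raises weights by $1$. Then $c$ has weight at least $1$. The part $\varphi_0$ of $\varphi$ of lowest weight is a polynomial, and
$$X\varphi_0=(-mu+c_0)\varphi_0,\qquad c_0\in\cN(p,q,\hbar).$$
Comparing the highest powers of $u$ shows that $\varphi_0$ also has degree $m$ in $u$.

If $m>0$, then $\varphi_0$ has a root $u_0$, algebraic over $\cN(p,q,\hbar)$. The factor $u-u_0$ divides $X(u-u_0)$, that is,
\begin{equation}\label{E:Ric}
\hbar\,\partial_pu_0+u_0^2=p .
\end{equation}
This is the Riccati equation of the Airy equation. The differential Galois group of the Airy equation is $SL_2$, so \eqref{E:Ric} has no algebraic solution \cite{Kap}. Hence $m=0$.
\end{proof}

\subsection{Proof of Lemma \ref{L:Key}}
Let $K_0$ be the field of fractions of $\cN[[\sqrt p,q]]$. Put
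$$\widehat K=K_0((\hbar)),\qquad B=K_0\otimes_{\cN[[p,q]]}A .$$
Equation \eqref{E:Ric} has two formal solutions $u_\pm=\pm\sqrt p+O(\hbar)$ in $K_0[[\hbar]]$, independent of $q$. In $W^0(B)\otimes E_2$, put $\varepsilon_\pm=\zeta+u_\pm$. A direct computation using \eqref{E:Ric} gives
\begin{equation}\label{E:Eps}
\varepsilon_\pm\,\tau_1=(\eta+u_\pm)\,\varepsilon_\pm .
\end{equation}

We check that $\varepsilon_\pm$ generate the summands $E_{b_\pm}$. The algebra $\mN$ contains the original variable $\tau$. Also $[\mN,\mN]\subset\hbar\mN$, because $\mA/\mA L_2$ has no $\hbar$-torsion. Hence $(\operatorname{ad}\tau)^jc\in\hbar^j\mN$ for every $c\in\mN$. But $\operatorname{ad}\tau$ is invertible on the off-diagonal blocks of $E_{b_+}\oplus E_{b_-}$. So these blocks of $c$ vanish, and $\mN$ preserves both summands. In particular $\tau_1$ does. Its eigenvalues $\eta\pm\sqrt p$ modulo $\hbar$ are distinct, so its invariant splitting is unique. By \eqref{E:Eps}, $E_{b_\pm}=W^0(B)\varepsilon_\pm$.

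It follows that $\varepsilon_\pm c=\vartheta_\pm(c)\varepsilon_\pm$ for homomorphisms $\vartheta_\pm:\mA_1\to W^0(B)$. They send $p_1$ to $p$ and $\tau_1$ to $\eta+u_\pm$, and they fix $q$ and $\theta$. Modulo $\hbar$ they are the substitutions $\tau_1=\eta\pm\sqrt p$. So they become isomorphisms when $\mA_1$ is localized and extended in the same way as $W^0$.

Put $\widehat N=\widehat K\otimes_ON$ and $\widehat M=\widehat K\otimes_OM$. These are finite-dimensional over $\widehat K$. We have $\widehat N=W(B)\otimes N$, and this is the direct sum of its localizations at finitely many maximal ideals of $B$. Indeed, before $\hbar$ is inverted, both statements are clear for modules killed by $\hbar$. They follow for modules killed by a power of $\hbar$ by flatness, and in general by completeness. The same applies to $\widehat M$.

Let $N_m$ be the summand of $\widehat N$ at the point \eqref{E:Sheets}. Let $M_m$ be the summand of $\widehat M$ at $\tau_1=\eta_0+(2m+1)\sqrt p$, $\theta=\theta_0$. The maps
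$$F_\pm=\alpha_1+u_\pm\alpha_0:\widehat M\to\widehat N$$
are evaluation at $\varepsilon_\pm$. They are module homomorphisms over $\vartheta_\pm$. Therefore they send summands to summands, and their images are generated by $\beta(\varepsilon_\pm)$. We obtain
$$F_+(M_m)=U_+(m)\subset N_m,\qquad F_-(M_m)=U_-(m+1)\subset N_{m+1}.$$

Let $\psi$ be a linear functional on $N_0$ that vanishes on $U_+(0)$. Extend it by zero to the other summands, so that $\psi F_+=0$. By Lemma \ref{L:Rank}, the rank of $F_++cF_-$ at $c=0$ equals its generic rank. So $\psi$ extends to a formal series $\sum_{j\ge0}c^j\psi_j$ in the left kernel of $F_++cF_-$, with $\psi_0=\psi$. This means that
$$\psi_{j+1}F_++\psi_jF_-=0\qquad(j\ge0).$$
Restricting to $M_{-j-1}$, we see that $\psi_j$ vanishes on $U_-(-j)$ if and only if $\psi_{j+1}$ vanishes on $U_+(-j-1)$.

For large $j$ we have $N_{-j}=0$, so $\psi_j$ vanishes on $U_-(-j)$. If $\psi_{j+1}$ vanishes on $U_-(-j-1)$, then by hypothesis it vanishes on $U_+(-j-1)$, and so $\psi_j$ vanishes on $U_-(-j)$. By descending induction, $\psi$ vanishes on $U_-(0)$. Hence $U_-(0)\subset U_+(0)$.

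The same argument, with the signs exchanged and with $m>0$, gives the opposite inclusion. This finishes the proof of Lemma \ref{L:Key}, and with it the proofs of Theorems \ref{T:Main} and \ref{T:Partial}. \qed

\end{document}
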